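\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\def\eE{{\mathbb E}}
\def\pP{{\mathbb P}}
\newcommand{\ind}{\mathbf 1}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Order-Optimal Bounds for Multiround Computation of Symmetric Functions over Finite Alphabets in Collocated Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of the minimum sum-rate for computing any symmetric function of $m$ iid sources over a $q$-letter alphabet in a collocated network. Our lower and upper bounds are multiples of one explicit quantity. They differ by a factor $O(q\log^4q)$, uniformly in the function, the network size and the source distribution, and for this quantity the factor is optimal up to logarithms. We also determine how much interaction is needed. For fixed $q$ and letter probabilities that are at least inverse polynomial in $m$, $q$ rounds are always order-optimal, whereas $q-1$ rounds can lose an unbounded factor. For unrestricted distributions $O(q+\log^*(1/p_{\min}))$ rounds suffice, and neither term can be dropped. The converse rests on the observation that ruling out a letter is costly even when no node holds it. Bounds that use only monochromatic rectangles miss this cost and are orderwise loose for ternary sources.
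\end{abstract}

\section{Introduction}

A sensor network is often deployed to report a summary of its measurements, such as a maximum, a vote or the number of distinct readings. These summaries are symmetric: they do not depend on which sensor saw what. When all nodes hear every broadcast, interaction can make the summary much cheaper to obtain than the data. In this paper we ask how large the saving is and how many rounds it takes.

Giridhar and Kumar \cite{GK} found worst-case scaling laws for type-sensitive and type-threshold functions. Ma, Ishwar and Gupta \cite{MIG} posed the problem in terms of block source coding and gave a single-letter formula for the minimum sum-rate with a given number of rounds. For symmetric functions of iid \emph{binary} sources they derived explicit lower and upper bounds \cite[Theorem~2]{MIG}. These agree within a factor of two for unbiased bits, but the upper bound can be orderwise loose for biased bits (Sec.~\ref{subsec:scaling}). They left the scaling law for larger alphabets open. Ma and Ishwar \cite{MI10} later characterized the infinite-round limit through functionals that are concave in each marginal, which yields a numerical algorithm for small networks.

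Sharper results concern binary inputs or special functions. The AND function was analyzed by means of one-sided noisy messages in \cite{MI09,BGPW}, and for many parties in \cite{FHLY}. Kowshik and Kumar \cite{KK} studied threshold and interval functions. Acharya et al.\ \cite{ADJOS} proved that computing a symmetric function of independent bits takes no more queries on average than verifying its value. Type-threshold functions over larger alphabets were treated in \cite{WJG} for channels with superposition. Recently, Kazemi and Jog \cite{KJ} found the order of the information needed to test the bias of a coin by broadcasts. We know of no earlier result giving the order of the sum-rate for all symmetric functions and all distributions on three or more letters.

We recall the model in Sec.~\ref{sec:problem}. In Sec.~\ref{sec:cost} we assign a cost to each rectangle and show that every scheme must pay it. This leads to matching bounds for all finite alphabets (Theorem~\ref{thm:main}) and to the number of rounds required to meet them (Theorem~\ref{thm:rounds}). The bounds are evaluated in Sec.~\ref{subsec:scaling} and compared with rectangle bounds in Sec.~\ref{subsec:compare}.

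\section{Multiround Schemes in Collocated Networks}\label{sec:problem}

There are $m\ge2$ source nodes and a sink. One sample of the sources is $X=(X_1,\ldots,X_m)$, where the $X_i$ are iid on the integer interval $[1,q]$, $q\ge2$, with pmf $p_1\ge\cdots\ge p_q>0$. In each of $r$ rounds, nodes $1,\ldots,m$ broadcast in this order. The sink must recover a nonconstant function $f(X)$ for a block of independent samples, with vanishing block-error probability. The minimum sum-rate $R_{sum,r}$ is nonincreasing in $r$, and its limit is $R_{sum,\infty}$.

Logarithms are natural and rates are in nats. We write $\log^+=\max(\log,0)$, $\log^*$ for the iterated logarithm, and
\[
\ell:=\log(eq),\quad \lambda_y:=mp_y,\quad N_y:=|\{i:X_i=y\}|.
\]
For a set $T$ of letters, $p(T)$, $\lambda(T)$ and $N(T)$ are the corresponding sums. The symbol $C$ denotes positive constants that depend only on their subscripts and may change from line to line.

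\begin{definition}
An $r$-round \emph{scheme} is a sequence $U^t$ of $t=mr$ finite-valued messages such that $H(f(X)|U^t)=0$ and such that, given $U^{s-1}$, the message $U_s$ depends on $X$ only through $X_i$, where $i\equiv s \pmod m$.
\end{definition}

\begin{fact}[{\cite[Corollary~1]{MIG}}]
$R_{sum,r}$ is the minimum of $I:=I(X;U^t)$ over all $r$-round schemes.
\end{fact}

A \emph{rectangle} is a nonempty set $A=S_1\times\cdots\times S_m\subseteq[1,q]^m$. It is \emph{monochromatic} if $f$ is constant on it. As in the proof of \cite[Lemma~1]{MIG}, the sources remain independent given $U^s$. Let $\pi_i^s$ be the posterior pmf of $X_i$. Each $\pi_i^s$ is a martingale in $s$, and a message changes only the posterior of its sender. The supports of the $\pi_i^t$ form a monochromatic rectangle $A(U^t)$ containing $X$.

Let $\delta(u,v):=u\log(u/v)-u+v\ge0$. Then
\[
I=\sum_i\eE D(\pi_i^t\|p)=\sum_yI_y,\quad I_y:=\sum_i\eE\,\delta(\pi_i^t(y),p_y).
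\]
Since $\delta$ is convex in $u$, replacing $t$ by an earlier stopping time cannot increase $I_y$. In particular, for every $s$ and every $v>e$,
\begin{equation}\label{eqn:tail}
\sum_i\eE\bigl[\pi_i^s(y)\ind\{\pi_i^s(y)>vp_y\}\bigr]\le \frac{I}{\log v-1}.
\end{equation}

\section{Cost of a Rectangle}\label{sec:cost}

\begin{definition}
For a rectangle $A$, let $n_y:=|\{i:y\in S_i\}|$ and $w_y:=\log\frac{m+1}{n_y+1}$. The \emph{cost} of $A$ is
\begin{equation}\label{eqn:cost}
\kappa(A):=\sum_{i=1}^m\log\frac1{p(S_i)}+\sum_{y=1}^q\lambda_yw_y.
\end{equation}
\end{definition}

The first sum equals $-\log\pP(X\in A)$. In the second, $w_y$ is roughly the information learned about the position of one copy of $y$ when $y$ is confined to $n_y$ nodes. Its weight is the \emph{expected} number of copies, even if there are none. The reason is that a scheme cannot cheaply find out that a letter is scarcer than expected. The next lemma makes this precise. Its proof uses concavity in each marginal, in the spirit of \cite{MI10}.

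\begin{lemma}\label{lem:drop}
Fix a scheme, a letter $y$ and a set $J$ of $n$ nodes. Let $\mu=np_y$ and $\Lambda^s=\sum_{i\in J}\pi_i^s(y)$. For every stopping time $\sigma\le t$ and every $\Delta>0$,
\[
\pP(\Lambda^\sigma\le\mu-\Delta)\le\frac{4\mu I_y}{\Delta^2\log(n+1)}.
\]
\end{lemma}
\begin{IEEEproof}
For $u\ge0$ put $\psi(u)=\max(\mu-u,0)^2$ and $\chi(u)=\psi(u)-\psi(p_y)-\psi'(p_y)(u-p_y)$. As $\psi''$ is nonincreasing, $u\mapsto\psi(u+v)-\chi(u)$ is concave for each $v\ge0$. Only one posterior moves at a time, so
\[
\psi(\Lambda^s)-\sum_{i\in J}\chi(\pi_i^s(y))
\]
is a supermartingale. It starts at zero.

Let $z=|u-p_y|/p_y$. From $\psi''\le2$ and $-2\mu\le\psi'\le0$ we get $\chi(u)\le p_y^2z\min(z,2n)$. Also,
\[
\delta(u,p_y)\ge\frac{p_y}2z\log(1+z),\quad \min(z,2n)\le\frac{2n\log(1+z)}{\log(1+2n)}.
\]
Hence $\chi(u)\le4\mu\,\delta(u,p_y)/\log(n+1)$, and so $\eE\psi(\Lambda^\sigma)\le4\mu I_y/\log(n+1)$. Markov's inequality completes the proof.
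\end{IEEEproof}

\begin{lemma}\label{lem:cost}
Every scheme satisfies $\eE\,\kappa(A(U^t))\le19I$.
\end{lemma}
\begin{IEEEproof}
The first sum in (\ref{eqn:cost}) has mean at most $I$, because $D(\pi_i^t\|p)\ge-\log p(S_i)$. Fix $y$ and let $\Lambda=\sum_{i=1}^m\pi_i^t(y)$. Use $\delta(u,p_y)\ge uw_y-p_y(e^{w_y}-1)$ at the $n_y$ nodes that allow $y$, and $\delta(0,p_y)=p_y$ at the others. This gives
\[
\sum_i\delta(\pi_i^t(y),p_y)\ge\Lambda w_y+p_y(m-n_ye^{w_y})\ge\Lambda w_y.
\]
Thus the event $\Lambda>\lambda_y/2$ contributes at most $2I_y$ to $\eE[\lambda_yw_y]$. By Lemma~\ref{lem:drop} and $w_y\le\log(m+1)$, its complement contributes at most $16I_y$. Now sum over $y$.
\end{IEEEproof}

\section{Computing Symmetric Functions of $q$-ary Sources}

From now on $f$ is symmetric. Let $B(x)$ be the least cost of a monochromatic rectangle containing $x$. It depends only on the type of $x$. Writing $B=B(X)$, define
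\begin{equation}\label{eqn:Gamma}
\Gamma:=\eE B+\min_{\beta>0}\Bigl(\beta+\eE\log^+\frac B\beta\Bigr).
\end{equation}
Every monochromatic rectangle omits a letter at some node, so $B\ge p_q$. The minimum is therefore attained, at some $\beta\le\Gamma$. Using this, and also trying $\beta=\eE B$, we obtain
\begin{equation}\label{eqn:basic}
p_q\le\eE B\le\Gamma\le2\eE B+1,\qquad\eE\log^+(B/\Gamma)\le\Gamma.
\end{equation}

\subsection{Bounds for minimum sum-rate}

\begin{theorem}\label{thm:main}
For all $m,q\ge2$, all $p$ and all nonconstant symmetric $f$, the following hold.\\
(i) $R_{sum,r}\ge\Gamma/39$ for every $r$.\\
(ii) $R_{sum,r}\le Cq\ell^4\,\Gamma$ for every $r\ge C(q+\log^*(1/p_q))$.\\
(iii) If $p_q\ge(mq)^{-K}$ with $K\ge1$, then $R_{sum,q}\le C_Kq\ell^3\,\eE B$.
\end{theorem}

\emph{Remark:} For each fixed alphabet, $R_{sum,\infty}=\Theta(\Gamma)$ however $f$ and $p$ vary with $m$. Under the hypothesis of (iii), with $K$ fixed, the law simplifies to $R_{sum,r}=\Theta(\eE B)$ for all $r\ge q$.

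The proof is in Appendix~\ref{app:main}. The scheme for (iii) reveals the positions of the letters one letter at a time, rarest first. As soon as a rectangle that agrees with the revealed data costs much less than revealing the next letter, the scheme tries to certify that some permutation of $X$ lies in that rectangle. Part (ii) adds an initial screening for extremely rare letters.

\subsection{Number of rounds}

The $q$ rounds in Theorem~\ref{thm:main}(iii) cannot be reduced, and both terms in the round count of (ii) are needed. The proof is in Appendix~\ref{app:rounds}.

\begin{theorem}\label{thm:rounds}
(i) For each $q\ge2$, the ratio $R_{sum,q-1}/R_{sum,q}$ is unbounded over problems with $\{0,1\}$-valued symmetric $f$ and $p_q\ge1/m$.\\
(ii) Let $m=q=2$ and $f(x)=\ind\{x_1=x_2=2\}$. For each fixed $H$, $R_{sum,r}\le HR_{sum,\infty}$ requires $r=\Omega(\log^*(1/p_2))$ as $p_2\to0$.
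\end{theorem}

\subsection{Scaling law of minimum sum-rate}\label{subsec:scaling}

\emph{Case 1: (Fixed distribution)} Let $k_f$ be the least $k$ such that $f$ is constant on the (possibly empty) set of inputs in which every letter occurs at least $k$ times. A rectangle with $k$ proper factors contains a permutation of each such input. Hence $B\ge p_qk_f$. Conversely, the nodes can send their letters in order, stopping early once every letter has appeared $k_f$ times. On average at most $k_f\sum_y1/p_y$ nodes speak. So for fixed $p$, $R_{sum,r}=\Theta(k_f)$ for every $r\ge1$.

\emph{Case 2: (Binary sources)} Consider Bernoulli$(\theta)$ bits whose sum lies in $[a,b]$, a maximal interval on which $f$ is constant. The cheapest rectangle fixes $a$ ones and $m-b$ zeros, so
\begin{align*}
B={}&a\log\frac1\theta+(m-b)\log\frac1{1-\theta}\\
&+m\theta\log\frac{m+1}{b+1}+m(1-\theta)\log\frac{m+1}{m-a+1}.
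\end{align*}
Theorem~\ref{thm:main} then gives $R_{sum,\infty}$ within an absolute constant for every $\theta$. For majority with $\theta=1/m$ it gives $R_{sum,2}=\Theta(1)$, while the upper bound of \cite[Theorem~2(iii)]{MIG} is $\Theta(\log m)$.

\subsection{Comparison to rectangle bounds}\label{subsec:compare}

The lower bounds of \cite[Theorem~2]{MIG} use only the fact that the messages identify a monochromatic rectangle. The best bound of this kind is $R_{rect}:=\min I(X;A)$, taken over random monochromatic rectangles $A$ that contain $X$. With three letters it can have the wrong order.

\begin{proposition}
Let $q=3$ and $p_2=p_3=1/(m\log m)$, and let $f$ indicate that both $2$ and $3$ occur. As $m\to\infty$, $R_{sum,r}=\Theta(1)$ for all $r$, but $R_{rect}=O(\log\log m/\log m)$.
\end{proposition}
\begin{IEEEproof}
Let $\epsilon=1/\log m$. A rectangle on which $f=0$ has $\min(n_2,n_3)\le1$, so it costs at least $\epsilon\log\frac{m+1}2$. Since $\pP(f=0)\to1$, we have $\eE B=\Omega(1)$. Also $R_{sum,1}\le H(X)=O(1)$.

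For $R_{rect}$, take $A=\{1,3\}^m$ if $N_2=0$ and $A=\{1,2\}^m$ if $N_2>0=N_3$. Otherwise fix only the first $2$ and the first $3$. Then $H(A)=O(\epsilon\log(1/\epsilon)+\epsilon^2\log m)$.
\end{IEEEproof}

The bound $\Gamma$ has no such gap for fixed $q$. For growing $q$, the factor in Theorem~\ref{thm:main}(ii) is optimal up to a power of $\ell$.

\begin{proposition}
For every large $q$ there is a problem with $R_{sum,\infty}\ge q\Gamma/(C\ell^3)$.
\end{proposition}
\begin{IEEEproof}
Let $\lambda=\log(q/(2\log q))>3$, let $p_y=\lambda/m$ for $y\ge2$, and let $f$ indicate that some letter $y\ge2$ is absent. For large $m$, $\pP(f=0)\le2/q$. If $f=1$, omitting an absent letter everywhere costs $O(\lambda\log m)$. If $f=0$, fixing one copy of each letter $y\ge2$ costs $O(q\log m)$. By (\ref{eqn:basic}), $\Gamma\le C\ell\log m$.

Fix a scheme and let $\Lambda_y^s=\sum_i\pi_i^s(y)$. Say that $y\ge2$ \emph{drops} if $\Lambda_y^s\le\lambda-1$ for some $s$, and let $W$ count the letters that drop. Lemma~\ref{lem:drop} gives $\eE W\le4\lambda I/\log m$. Given $U^s$, the letter $y$ is absent with probability at most $\exp(-\Lambda_y^s)$. When $y$ first drops, $\Lambda_y^s\ge\lambda-2$. So the probability that some letter drops and is absent is at most $e^{2-\lambda}\eE W$.

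If $f=1$ on $A(U^t)$, Hall's theorem gives a set $Y\subseteq[2,q]$, determined by $U^t$, that meets fewer than $|Y|$ of the factors. Some letter of $Y$ is then absent, and $\sum_{y\in Y}\Lambda_y^t<|Y|$. Thus at least half of $Y$ drops, and at most $W$ letters of $Y$ do not. Each of the latter is absent with conditional probability at most $e^{1-\lambda}$. Therefore $\pP(f=1)\le(e^2+e)e^{-\lambda}\eE W$, which yields $I\ge q\log m/(C\ell^2)$.
\end{IEEEproof}

\section{Concluding Remarks}

For every fixed alphabet we found the scaling law of the infinite-round sum-rate of all symmetric functions of iid sources, together with the worst-case number of rounds needed to attain it. We have not determined the best power of $\log q$ in the bounds, or the order of $R_{sum,r}$ for each function when fewer rounds are allowed. Sources with different marginals and multihop networks are also not covered.

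\appendices

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\subsection{Proof of part (i)}

Fix a scheme and let $\beta=\eE\kappa(A(U^t))$. Given $X=x$, the event $\kappa(A(U^t))\ge B(x)$ is certain. Its unconditional probability is at most $\beta/B(x)$. Hence $D(p_{U^t|X=x}\|p_{U^t})\ge\log^+(B(x)/\beta)$, and averaging gives $\eE\log^+(B/\beta)\le I$. By Lemma~\ref{lem:cost}, $\eE B\le\beta\le19I$. So $\Gamma\le39I$.

\subsection{Proof of part (iii)}

For use in part (ii), we allow the alphabet to be $[1,q_0]$ with $q_0\le q$, all probabilities being at least $(mq)^{-K}$.

\emph{Charges:} Give each message a reference pmf, which may depend on the earlier messages. The \emph{charge} of the message is the divergence from this reference of its pmf given $X$ and the earlier messages. Charges are nonnegative, and by the chain rule $I$ is at most the expected total charge. One message may contain several conditionally independent answers, whose charges add. Put $a_y=\lambda_y\log(e/p_y)$, which is nonincreasing in $y$. We use four operations.
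\begin{itemize}
\item \emph{Download.} Every node sends its letter. With a uniform reference the charge is at most $m\log q$.
\item \emph{Locate $y$}, where $p_y\le1/2$. Every node says whether it holds $y$. With reference Bernoulli$(p_y)$ the charge is at most $N_y\log(1/p_y)+2\lambda_y$. Its conditional mean is at most $2a_y$ whenever that of $N_y$ is at most $2\lambda_y$.
\item \emph{Scan for $k$ copies of $y$.} Nodes say in order whether they hold $y$, until $k$ have said yes or none is left. Suppose they hold $y$ independently with probability $\theta\ge p_y$, and use reference Bernoulli$(\theta)$. The entropy of one answer is at most $\theta\log(e/\theta)$, and on average at most $k/\theta$ nodes answer. So the mean charge is at most $k\log(e/p_y)$.
\item \emph{Probe a node for a set $Y$ at level $L$.} If its letter is outside $Y$, the node says ``out'' with probability $1-e^{-L}$. In all other cases it is silent. The reference is the pmf for a letter outside $Y$, so the charge is $L\ind\{X_i\in Y\}$.
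\end{itemize}
Scanning is the stopping rule of \cite{MIG}. Probing is the one-sided message used for AND in \cite{MI09,BGPW,FHLY}.

\emph{The scheme:} For a sufficiently large constant $C_K$, let
\[
\eta=\frac1{100q},\qquad c=\frac1{C_K\ell^3},\qquad\rho_j=(p_j/e)^c.
\]
The scheme starts in stage $q_0$. On entering stage $j$, all letters above $j$ have been located, and each has probability less than $\eta$. Let $\nu$ record the positions of each of these letters, and call the other nodes \emph{free}. If $\nu$ determines $f$, as it does for $j=1$, stop.

Otherwise let $A$ be a cheapest monochromatic rectangle that contains an input agreeing with $\nu$. Put $b=\kappa(A)$, and let $n_y,w_y$ refer to $A$. Since $A$ omits a letter $y\le j$ at some free node,
\begin{equation}\label{eqn:b}
p_j\le b\le B(X).
\end{equation}
Proceed as follows.
\begin{enumerate}
\item Suppose $b\ge ca_j$. If $p_j\ge\eta$, download and stop. If not, locate $j$ and enter stage $j-1$.
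\item If $b<ca_j$ and more than $\rho_jm/10$ nodes are not free, download and stop.
\item In the remaining case, make an \emph{attempt}.
\end{enumerate}

For $y\le j$ put $Y_y=\{y'\le j:n_{y'}\le n_y\}$. Then
\begin{equation}\label{eqn:Y}
mp(Y_y)w_y\le b,\qquad m-n_y\le2mw_y.
\end{equation}
An attempt takes one round. It runs the following on the free nodes, in parallel for all $y\le j$.
\begin{itemize}
\item[(a)] Scan for $k_y:=\lfloor201\ell b/\log(e/p_y)\rfloor$ copies of $y$.
\item[(b)] If $p(Y_y)\le1/100$, probe the nodes in order for $Y_y$ at level $w_y+3$, until a quota of $m-n_y$ have said ``out'' or none is left.
\end{itemize}
Call $y$ \emph{short} if $N_y<k_y$. The scan has then located $y$. If there are short letters, let $y$ be the largest. If $p_y\ge\eta$, download and stop. If $p_y<\eta$, locate $y+1,\ldots,j$ in one round (none is needed if $y=j$) and enter stage $y-1$. If no letter is short, stop, after a download in case some quota in (b) was missed.

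\emph{Rounds:} Passing from stage $j$ to stage $j'$ takes at most $j-j'$ rounds. A final stage $j\ge2$ takes at most two rounds, and stage $1$ takes none. So there are at most $q$ rounds.

\emph{Correctness:} Suppose no letter is short and all quotas are met. For $T\subseteq[1,j]$ let $z(T)$ count the free nodes $i$ with $S_i\cap[1,j]\subseteq T$. We show that $N(T)\ge z(T)$. This is clear if $T$ is empty or equals $[1,j]$. Otherwise choose $y\in[1,j]\setminus T$ with the largest $n_y$. Then $z(T)\le m-n_y$ and $[1,j]\setminus Y_y\subseteq T$.

If $p(Y_y)\le1/100$, (b) gives $N(T)\ge m-n_y$. If not, (\ref{eqn:Y}) gives $z(T)\le200b$. Let $y'=\min T$. Every factor counted by $z(T)$ has $p(S_i)\le qp_{y'}$, so
\[
z(T)\log(e/p_{y'})\le b+z(T)\ell\le201\ell b.
\]
Hence $z(T)\le k_{y'}\le N_{y'}\le N(T)$. By Hall's theorem, the letters of the free nodes can be permuted so that the input lies in $A$. By symmetry, $f(X)$ is the value of $f$ on $A$.

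\emph{Conditioning:} A transition into stage $j'$ depends only on the positions of letters above $j'$. So whether stage $j$ is entered is a function of $\nu$. Given $\nu$, the free nodes are therefore iid on $[1,j]$, and letter $y$ has probability between $p_y$ and $2p_y$. The estimates for a stage are conditional on $\nu$ alone, not on earlier messages.

\emph{Step 1:} If $p_y\ge\eta$, then
\begin{equation}\label{eqn:download}
m\log q\le100qa_y.
\end{equation}
Step 1 locates at most $q$ letters, each at mean charge at most $2b/c$. It downloads at most once, at charge at most $100qb/c$. By (\ref{eqn:b}), its total mean charge is at most $102q\,\eE B/c$.

\emph{Attempts:} Each scan has mean charge at most $201\ell b$. In (b), a node says ``out'' with probability at least $1/2$. By (\ref{eqn:Y}), on average at most $m\min(1,4w_y)$ nodes are probed, and the mean charge is at most
\[
2p(Y_y)(w_y+3)\,m\min(1,4w_y)\le26b.
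\]

If $k_y\ge1$, then $b<ca_y$ gives $1\le k_y\le201\ell c\lambda_y$. So $\lambda_y\ge100\ell$ and $k_y\le\lambda_y/4$. The count $N_y$ is binomial with mean at least $0.9\lambda_y$. By the Chernoff bound,
\begin{equation}\label{eqn:short}
\pP(y\text{ is short}\mid\nu)\le e^{-\lambda_y/9}\le\frac1{q\lambda_y}\le\frac1{2q}.
\end{equation}
Given also the positions of $y$, the action prescribed for a short $y$ has mean charge at most $100qa_y$. For a download this is (\ref{eqn:download}). Otherwise each $N_{y'}$ with $y<y'\le j$ still has mean at most $2\lambda_{y'}$. These actions therefore add at most
\[
\sum_{y:k_y\ge1}100\log(e/p_y)\le Cq\ell b.
\]
By (\ref{eqn:short}), an attempt is the last one with conditional probability at least $1/2$. With (\ref{eqn:b}), the expected sum of $b$ over all attempts is thus at most $2\eE B$. The attempts and the actions for short letters together have mean charge at most $Cq\ell\,\eE B$.

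\emph{Other downloads:} It remains to treat step 2 and missed quotas. Note that $\log(e/p_j)\le K(\ell+\log m)$, so $\rho_j\ge m^{-1/2}$. These downloads can occur only if $p_j\le b<ca_j$, which forces $mK(\ell+\log m)>1/c$. By the choice of $c$, we may thus assume that $m/\ell^2$ exceeds any prescribed constant depending on $K$.

If stage $j$ can be entered, the letters above $j$ have total probability at most
\[
\min(1/100,qp_j)\le(100eq)^c\rho_j/100\le\rho_j/50.
\]
By the Chernoff bound, step 2 occurs in stage $j$ with unconditional probability at most $e^{-\sqrt m/20}$.

For a probe in (b), let $\rho=e^{-w_y}$. Since $w_y\le b/\lambda_j<c\log(e/p_j)$, we have $\rho\ge\rho_j$. Moreover $p(Y_y)\le\rho/50$. This is immediate for $\rho\ge1/2$, and otherwise (\ref{eqn:Y}) gives
\[
p(Y_y)\le2cp_j\log(e/p_j)\le4c\sqrt{p_j/e}\le\rho_j/50.
\]
If all free nodes were probed, the number of silent ones would be binomial with mean at most $m(2p(Y_y)+e^{-3}\rho)\le\rho m/10$. Missing the quota requires at least $n_y+1\ge\rho m$ nodes that are silent or not free, hence at least $0.9\rho m$ silent ones. This has probability at most $e^{-\sqrt m/2}$.

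These downloads therefore have mean charge at most
\[
2q^2e^{-\sqrt m/20}m\log q\le(mq)^{-K}\le\eE B.
\]
Adding the three contributions proves (iii).

\subsection{Proof of part (ii)}

Let $M=mq$.

\emph{Completion scheme:} For $K\in\{2,42\}$ let $Z_K=\{y:p_y\le M^{-K}\}$, so that $p(Z_K)\le1/8$. Locate all letters of $Z_K$ in one round. If $N(Z_K)\ge2$, download. Otherwise apply part (iii), with exponent $2K$, to the remaining $m'\ge m-1$ nodes and the remaining letters. If $m'=1$, that node simply sends its letter. This takes at most $q+1$ rounds.

Restricting a rectangle that contains $X$ to the remaining nodes and letters multiplies its cost by at most $C\ell$. To see this, first consider a factor $S_i$. If $p(S_i)\ge1/2$, the probability that it omits grows by a factor of at most $8/7$. If $p(S_i)<1/2$, its probability shrinks by a factor of at most $q$, because its most probable letter remains. In the second sum of (\ref{eqn:cost}), each $\lambda_y$ at most doubles. So does each $w_y$, since $\log(m/n)\le2\log\frac{m+1}{n+1}$ for $1\le n\le m$.

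Now let $Z\subseteq Z_K$, and let $\nu_Z$ record the positions of each letter of $Z$. Given $\nu_Z$, the mean charge of the completion scheme is at most
\begin{multline}\label{eqn:complete}
Cq\ell^4\,\eE[B|\nu_Z]+2\sum_{y\in Z}N_y\log\frac1{p_y}\\
+m\ell\,\ind\{N(Z)\ge2\}+CM^{2-K}.
\end{multline}
The factor $2$ covers the case $m'=1$. The last term covers the terms $2\lambda_y$, the charges for letters of $Z_K\setminus Z$, and any download these letters cause.

If $\Gamma\ge M^{-40}$, take $K=42$ and $Z=\emptyset$, and (ii) follows. From now on assume $\Gamma<M^{-40}$.

\emph{Rare letters:} Put $\gamma=\Gamma^{9/10}\ge2\Gamma$ and $Z=\{y:p_y\le\gamma\}\subseteq Z_2$. Then
\begin{equation}\label{eqn:Z}
\lambda(Z)\le\Gamma^{7/8},\qquad\sum_{y\in Z}\lambda_y\log\frac1{p_y}\le\Gamma^{7/8}\log\frac1\Gamma.
\end{equation}
A rectangle of cost at most $\gamma$ omits only letters of $Z$. Since $\pP(N(Z)=0)\ge1/2$, some monochromatic rectangle $A_0$ has cost at most $2\Gamma$. Let $Y_0=\{y:n_y(A_0)=0\}\subseteq Z$.

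For $y\in Z$ let $E_y$ be the event $N(Z)=N_y=1$. Its probability lies between $\lambda_y/2$ and $\lambda_y$. Let $b_y$ be the minimum of $B$ on $E_y$, and put $\sigma_y=\log^+(b_y/(2\Gamma))$. For $y\notin Y_0$ we have $b_y\le2\Gamma$. By (\ref{eqn:cost}) and (\ref{eqn:basic}),
\begin{equation}\label{eqn:budget}
\lambda(Y_0)\log(m+1)\le2\Gamma,\qquad\sum_{y\in Z}\lambda_y\sigma_y\le2\Gamma.
\end{equation}
Call $y$ \emph{expensive} if $b_y>\gamma$. Then $y\in Y_0$ and $\sigma_y\ge\frac1{20}\log(1/\Gamma)$. Consequently
\begin{equation}\label{eqn:expensive}
\sum_{y\text{ expensive}}\lambda_y\log(1/p_y)\le C\Gamma.
\end{equation}
Indeed, (\ref{eqn:budget}) handles the letters with $p_y\ge\Gamma^2$, and the others contribute at most $2M\Gamma^2\log(1/\Gamma)$.

\emph{Screening:} We probe at levels that grow like a tower, as is done for sparse set disjointness in \cite{ST}. Let $s_*=\lceil\log(1/\Gamma)\rceil$. Form the set consisting of $s_*$, the terms of the tower $1,2,4,16,\ldots$ below $s_*$, and the numbers $\max(1,\lceil\sigma_y\rceil)$ for inexpensive $y\in Z$. List each element twice, in nondecreasing order, as $s_1,s_2,\ldots$. Put $s_0=0$ and $\beta_k=2\Gamma e^{s_{k-1}}$. Then
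\begin{equation}\label{eqn:schedule}
s_k\le e^{s_{k-1}},\qquad\sum_ke^{-s_k}\le C.
\end{equation}
As $\Gamma\ge p_q$, the list has at most $C(q+\log^*(1/p_q))$ entries.

A \emph{test} is a pair $(Y,\theta)$ of one of two kinds. There is a singleton test $(\{y\},p_y)$ for each $y\in Z$. There is a dyadic test $(\{y\in Z:p_y\le\theta\},\theta)$ for each integer power $\theta$ of two such that $\theta/2<p_y\le\theta$ for some $y\in Z$. There are at most $2q$ tests, and summing geometric series gives
\begin{equation}\label{eqn:tests}
\sum_{(Y,\theta)}p(Y)/\theta\le3q.
\end{equation}
Let $L_0(\theta)=0$ and
\[
L_k(\theta)=\min\Bigl\{\frac{120\ell s_k\beta_k}{m\theta},\ \log(2M)+4s_k\Bigr\}.
\]
In round $k$, for each test, every node that has not yet said ``out'' in that test is probed for $Y$ at level $L_k(\theta)-L_{k-1}(\theta)$. Equivalently, each node with a letter outside $Y$ draws an independent exponential clock of mean one, and says ``out'' once $L_k(\theta)$ passes it. Stop as soon as the messages determine $f$. If the list runs out first, run the completion scheme with $K=2$, ignoring the earlier messages. The number of rounds is as required.

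\begin{lemma}\label{lem:screen}
Fix an input that has $N(Z)=0$, or that lies in $E_y$ with $b_y\le\min(\gamma,\beta_k)$. Screening stops by the end of round $k$ with probability at least $1-e^{-4s_k}$.
\end{lemma}
\begin{IEEEproof}
Let $A$ be $A_0$ in the first case and a rectangle attaining $b_y$ in the second. Then $\kappa(A)\le\min(\gamma,\beta_k)$, and no letter $v$ with $n_v=0$ occurs in the input. Consider the following goals.
\begin{itemize}
\item[(a)] For each $v$ with $n_v=0$, all nodes have said ``out'' in the singleton test of $v$.
\item[(b)] In each dyadic test, at least $m-\max(1,n)$ nodes have said ``out'', where $n$ is the least $n_v$ over $v\in Z$ with $\theta/2<p_v\le\theta$.
\end{itemize}

Each goal fails with probability at most $e^{-4s_k}/(2q)$. If $L_k(\theta)=\log(2M)+4s_k$, this is a union bound over the clocks. Otherwise, the mean time to reach (a) is $\sum_{i=1}^m1/i$. In (b) at least $m-1$ clocks run, so the mean time is at most $\sum_{i=\max(1,n)}^{m-1}1/i$. Taking $n=0$ in (a), both means are at most
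\[
3\log\frac{m+1}{n+1}\le\frac{6\beta_k}{m\theta}.
\]
By Markov's inequality and memorylessness, an unmet goal survives each period of length $6e\beta_k/(m\theta)$ with probability at most $1/e$. The level $L_k(\theta)$ contains at least $5\ell s_k$ full periods, which proves the estimate.

Suppose all goals are met. Let $z(T)=|\{i:S_i\subseteq T\}|$, and consider a proper subset $T$ of the alphabet with $z(T)>0$. Its complement $T^c$ lies in $Z$. If $n_v=0$ throughout $T^c$, (a) certifies $N(T)=m$. Otherwise let $v$ be the most probable letter of $T^c$. Then $z(T)\le m-\max(1,n_v)$. The dyadic test with $\theta/2<p_v\le\theta$ covers $T^c$, so (b) certifies $N(T)\ge z(T)$. By Hall's theorem, every input consistent with the messages has a permutation in $A$, and $f$ is determined.
\end{IEEEproof}

\emph{Charge of screening:} The charge is zero when $N(Z)=0$. It never exceeds $CM\log(1/\Gamma)$, and $\pP(N(Z)\ge2)\le\Gamma^{7/4}$. So the event $N(Z)\ge2$ contributes at most $C\Gamma$.

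On $E_y$ with $y\notin Y_0$, Lemma~\ref{lem:screen} shows that round $k$ is reached with probability at most $e^{-4s_{k-1}}$. By (\ref{eqn:schedule}) and (\ref{eqn:tests}), these events contribute at most
\[
\sum_ke^{-4s_{k-1}}\sum_{(Y,\theta)}\lambda(Y)\frac{120\ell s_k\beta_k}{m\theta}\le Cq\ell\,\Gamma.
\]

On $E_y$ with $y\in Y_0$, the charge is at most $2q(\log(2M)+4\bar s)$, where $\bar s$ is the last $s_k$ used. If $y$ is expensive, then $\bar s\le s_*\le20\sigma_y+1$. If not, then $\beta_k\ge b_y$ from the second occurrence of $\max(1,\lceil\sigma_y\rceil)$ onward. Lemma~\ref{lem:screen} and (\ref{eqn:schedule}) then give $\eE[\bar s|E_y]\le\sigma_y+C$. By (\ref{eqn:budget}), these events contribute at most
\[
Cq\sum_{y\in Y_0}\lambda_y(\log M+\sigma_y)\le Cq\ell\,\Gamma.
\]

\emph{Charge of completion:} Screening treats all letters outside $Z$ alike. Hence (\ref{eqn:complete}) remains valid when we also condition on reaching the completion scheme. Its first term contributes at most $Cq\ell^4\eE B$. We bound the other terms in three cases.

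On $N(Z)=0$, and on $E_y$ for inexpensive $y$, Lemma~\ref{lem:screen} applied to the last round shows that completion is reached with probability at most $\Gamma^4$. By (\ref{eqn:Z}) the contribution is at most $C\Gamma$. On the events $E_y$ for expensive $y$ it is at most $C\Gamma$, by (\ref{eqn:expensive}). On $N(Z)\ge2$ it is at most $C\Gamma^{7/4}(M+\log(1/\Gamma))\le C\Gamma$, by (\ref{eqn:Z}) and $\eE[N_y\ind\{N(Z)\ge2\}]\le\lambda_y\lambda(Z)$. This proves (ii).

\section{Proof of Theorem~\ref{thm:rounds}}\label{app:rounds}

\subsection{Proof of part (i)}

Fix $q$ and $H\ge1$, and let $d=q-1$. We construct a problem with $R_{sum,q}\le C_q\log m$ and $R_{sum,d}>H\log m$, where $C_q$ does not depend on $H$.

\emph{Construction:} Put $\mu_1=4$ and $g_1=1$. For $k=1,\ldots,d-1$ define in turn
\begin{gather*}
\mu_{k+1}=\lceil88H/g_k\rceil,\qquad\tau_k=\mu_k\mu_{k+1},\\
g_{k+1}=\tfrac12g_k\bigl(1-e^{-1/(2\tau_k)}\bigr)^{\tau_k}.
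\end{gather*}
Let $m=dn$, with $n$ large in terms of all these constants, and put $\tau_d=\lfloor n/4\rfloor$. Name the letters other than $1$ as $y_1,\ldots,y_d$, with
\[
p_{y_k}=\frac{\mu_k}n\quad(k<d),\qquad p_{y_d}=\frac{\mu_d\log m}n.
\]
Let $f$ indicate that $N_{y_k}\ge\tau_k$ for all $k\le d$.

\emph{Upper bound:} Suppose $k$ is the first index with $N_{y_k}<\tau_k$. Omit $y_k$ at all but $\tau_k-1$ nodes, keeping it at the nodes that hold it. This shows $B\le C_q\mu_k\log m$. For $k\ge2$ this case has probability at most $d\mu_{k-1}/\tau_{k-1}=d/\mu_k$. The event $f=1$ has probability $e^{-\Omega(n)}$, and always $B\le2m\log(m+1)$. Hence $\eE B\le C_q\log m$, and Theorem~\ref{thm:main}(iii) applies with $K=1$.

\emph{Fresh blocks:} Suppose a $d$-round scheme has $I\le H\log m$. Split the nodes into consecutive blocks of size $n$, named $J_d,\ldots,J_1$ in speaking order. Let $T_k$ be the time in round $k$ just before $J_k$ speaks. The block $J_{k+1}$ does not speak between $T_k$ and $T_{k+1}$.

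For $k<d$, call $J_k$ \emph{fresh} at time $s$ if
\[
\sum_{i\in J_k}\pi_i^s(y_k)\ind\{\pi_i^s(y_k)\le m^{-1/2}\}\ge1.
\]
Call a node of $J_d$ \emph{open} if $\pi_i^s(y_d)\ge p_{y_d}/2$ and $\pi_i^s(1)>0$. Call $J_d$ fresh if at least $3n/4$ of its nodes are open. At every fixed time,
\begin{equation}\label{eqn:fresh}
\pP(J_k\text{ is not fresh})\le44H/\mu_k.
\end{equation}

To prove this for $k<d$, note that by Lemma~\ref{lem:drop} the total posterior mass of $y_k$ in $J_k$ is at most $\mu_k/2$ with probability at most $32H/\mu_k$. By (\ref{eqn:tail}), the mass on posteriors above $m^{-1/2}$ has mean at most $3H$. So it reaches $\mu_k/4$ with probability at most $12H/\mu_k$. Outside these two events $J_k$ is fresh. For $k=d$, a node that is not open has $D(\pi_i^s\|p)\ge p_{y_d}/7$. The mean number of such nodes is at most $7Hn/\mu_d$, and Markov's inequality applies.

\emph{Induction over rounds:} Let $G_k$ be the event that $J_k$ is fresh at $T_k$ and that $J_h$ holds at least $\tau_h$ copies of $y_h$ for every $h<k$. We claim that $\pP(G_k)\ge g_k$. This holds for $k=1$, since $J_1$ has not spoken by $T_1$.

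Assume the claim for some $k<d$. By (\ref{eqn:fresh}), with probability at least $g_k/2$ the event $G_k$ occurs and $J_{k+1}$ is fresh at $T_k$, hence also at $T_{k+1}$. This joint event is determined by $U^{T_k}$ and the letters in $J_1,\ldots,J_{k-1}$. Given these, the letters in $J_k$ are independent with pmfs $\pi_i^{T_k}$. As $J_k$ is fresh and $m$ is large, it contains $\tau_k$ disjoint groups, each with posterior $y_k$-mass at least $1/(2\tau_k)$. Each group holds a copy of $y_k$ with probability at least $1-e^{-1/(2\tau_k)}$. This proves the claim for $k+1$.

\emph{The last round:} On $G_d$, let $J'$ be the first $\tau_d$ nodes that are open at $T_d$, and let $J''$ be the other open nodes. Then $|J''|\ge\tau_d$. Given $U^{T_d}$ and the letters in the other blocks, the number of copies of $y_d$ in $J'$ is a sum of independent indicators with mean at least $\frac25\log m$. Also $\pP(N_{y_d}\ge\tau_d)=o(1)$. So with probability at least $g_d-o(1)$, the event $G_d$ occurs, $J'$ holds at least $\frac15\log m$ copies of $y_d$, and $N_{y_d}<\tau_d$.

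On this event, let $i\in J'$ hold $y_d$. We claim that $\pi_i^t(1)=0$. Suppose not, and consider the moment just after the last message of node $i$. The nodes of $J''$ have not yet spoken in this round. Keep the true letters outside $J''$, and assign $1$ or $y_d$ within $J''$ so that $y_d$ occurs exactly $\tau_d$ times in all. This input has $f=1$, and changing its $i$-th letter to $1$ gives $f=0$. Both inputs are consistent with the messages so far. Node $i$ does not speak again, so the two inputs share a complete message sequence of positive probability. This contradicts $H(f(X)|U^t)=0$.

Each such node thus has $D(\pi_i^t\|p)\ge-\log(1-p_1)\ge\frac12\log m$. Therefore $I\ge(g_d-o(1))(\log m)^2/10$, which contradicts $I\le H\log m$ for large $m$.

\subsection{Proof of part (ii)}

Write $\epsilon=p_2$. We have $B=O(\epsilon)$ except at $(2,2)$, where $B=O(\log(1/\epsilon))$. Taking $\beta=C\epsilon$ in (\ref{eqn:Gamma}) gives $\Gamma=O(\epsilon)$, so $R_{sum,\infty}=O(\epsilon)$ by Theorem~\ref{thm:main}(ii). It therefore suffices to consider an $r$-round scheme with $I\le H'\epsilon$ for a constant $H'\ge1$.

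Let $u_i^s=\pi_i^s(2)/\epsilon$. The pmf of $U^s$ given $X=(2,2)$ has density $u_1^su_2^s$ with respect to its unconditional pmf. Put $v_0=1$ and $v_s=\exp(1+2^sH'v_{s-1})$. Suppose $s$ is the first time at which $\max_iu_i^s>v_s$. Then the sender's value exceeds $v_s$, and the other node's value is at most $v_{s-1}$. By (\ref{eqn:tail}), given $X=(2,2)$ this has probability at most
\[
v_{s-1}H'/(\log v_s-1)=2^{-s}.
\]
These bounds sum to less than one over $1\le s\le2r$. But given $X=(2,2)$, the final values are $u_1^t=u_2^t=1/\epsilon$. Hence $v_{2r}\ge1/\epsilon$. Since $v_s\le\exp(3H'v_{s-1}^2)$, this forces $r=\Omega(\log^*(1/\epsilon))$.

\end{document}
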